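\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\clt}{\operatorname{cl}_\tau}
\newcommand{\bb}[1]{\mathbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On additive properties of sets defined by iterated digit sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $A\subseteq\N$ is \emph{$k^\infty$-summable} if it contains all sums of at most $k$ distinct terms of an infinite sequence with uniqueness of finite sums, and \emph{infinite FS-big} if this holds for every $k$. Bucci, Hindman, Puzynina and Zamboni used the Thue-Morse word to produce infinite FS-big sets which are not IP-sets. Their examples split into two sets, neither of which is $2^\infty$-summable. We compose the Thue-Morse word with iterated digit-counting functions and obtain non-IP sets which keep an infinite FS-big cell under every partition into a prescribed number of cells. From these we build an explicit set which is not an IP-set, although every finite partition of it has an infinite FS-big cell. This answers a question of Leader. For each $k\geq2$ we also construct a set which is not $(k+1)^\infty$-summable, although every finite partition of it has a $k^\infty$-summable cell.

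\medskip\noindent
\emph{Keywords:} Partition regularity, IP-sets, Thue-Morse word, sum of digits, Ellis group.

\noindent\emph{MSC:} 05D10, 68R15, 37B05.
\end{abstract}

\section{Introduction}

Hindman's Finite Sums Theorem \cite{H} asserts that some cell of any finite partition of $\N=\{1,2,\ldots\}$ is an \emph{IP-set}, that is, it contains all finite sums of distinct terms of an infinite sequence. Weaker properties arise when the number of summands is bounded. A sequence has \emph{uniqueness of finite sums} if different finite sets of indices give different sums. Following \cite{BHPZ}, call $A\subseteq\N$ \emph{$k$-summable} if it contains all finite sums of such a sequence of length $k$, and \emph{$k^\infty$-summable} if it contains all sums of at most $k$ distinct terms of an infinite one. A set which is $k^\infty$-summable for every $k$ is \emph{infinite FS-big}.

Unlike the property of being an IP-set, these properties can be destroyed by a finite partition. One is therefore led to the families
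\[
\cR^\infty(k)=\{A\subseteq\N\mid\text{every finite partition of $A$ has a $k^\infty$-summable cell}\},
\]
each of which contains all IP-sets. Leader asked whether $\cR^\infty(2)$ contains anything else; see \cite[Question 8.1]{BR} and \cite[Section 1]{BHPZ}. Sparse sets of this kind for finite sequences go back to Ne\v{s}et\v{r}il and R\"odl \cite{NR}. The problem of separating pairwise sums from all finite sums of an infinite sequence is discussed by Hindman, Leader and Strauss \cite{HLS}, and more recently by Di Nasso and Jin \cite{DJ}.

Let $s(n)$ be the sum of the binary digits of $n$. The \emph{Thue-Morse word} $\TM=t_0t_1t_2\ldots=01101001\ldots$ is given by $t_n=s(n)\bmod2$, and $\overline\TM$ is its image under the exchange of $0$ and $1$. For a nonempty factor $u$ of $\TM$, let $\TM|_u$ be the set of positions $n\in\N$ at which $u$ occurs. The main theorem of Bucci, Hindman, Puzynina and Zamboni \cite[Theorem 3.1]{BHPZ} says that $\TM|_u$ is an IP-set if $u$ is a prefix of $\TM$, is infinite FS-big but not an IP-set if $u$ is a prefix of $\overline\TM$, and is not $3$-summable otherwise. They also show that the sets of the second kind split into two cells which are not $2^\infty$-summable \cite[Lemma 3.3]{BHPZ}. Building on work of Kra, Moreira, Richter and Robertson \cite{KMRR}, Radi\'c \cite{Ra} has since proved infinite FS-bigness for a large class of uniform sets, including many defined by primitive substitutions of constant length. His results do not apply to the cells of an arbitrary partition of such a set.

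In this paper we show that the gap between infinite FS-big sets and IP-sets can survive all finite partitions. We pull $\TM|_u$ back by iterates of $s$, and by iterates of a related function $\rho$. For every $u$ which is not a prefix of $\TM$, the set $\rho^{-h}(\TM|_u)$ is not an IP-set, yet any partition of it into $h$ cells has an infinite FS-big cell. For a prefix $u$ of $\overline\TM$, exactly $2^{h+1}$ cells are needed to destroy the $2^\infty$-summability of $s^{-h}(\TM|_u)$; the case $h=0$ is the one treated in \cite{BHPZ} (see Theorem~\ref{main}). We then answer Leader's question affirmatively, and find for each $k\geq2$ a member of $\cR^\infty(k)$ which is not even $(k+1)^\infty$-summable (see Theorem~\ref{sparse}). In particular,
\[
\cR^\infty(2)\supsetneq\cR^\infty(3)\supsetneq\cdots\supsetneq\bigcap_{k}\cR^\infty(k)\supsetneq\{\text{IP-sets}\}.
\]

The proofs take place in a maximal group $G$ of the smallest ideal of $\beta\N$, and use the transfinite derived series $(G_\alpha)$ of Ellis, Glasner and Shapiro \cite{EGS}. In Section 2 we find, at each level of this series, $k$ cosets such that any cell of a given partition whose closure meets all of them is $k^\infty$-summable. This is a Baire category counterpart of the progressive measures of \cite{KMRR}. Using one level of the series for each term of a progression is in the spirit of Glasner \cite{Gl2}. In Section 3 we let the level tend to a limit ordinal $\lambda$. The cosets then converge to $k$ copies of $G_\lambda$, and a cell which is not $k^\infty$-summable must miss one of them. Thus every $\omega$ levels eliminate one cell. Iterated digit sums provide explicit coordinates on the levels.

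We end with some notation. We write $\Z_2$ for the ring of $2$-adic integers. For a map $f$, we write $f^h$ for its $h$-th iterate and $f^{-h}(A)=\{x\in\N\mid f^h(x)\in A\}$. The \emph{support} of $x\in\N$ is the set $\operatorname{supp}(x)$ of positions of the digit $1$ in its binary expansion. A set is \emph{disjointly $k^\infty$-summable} if it is $k^\infty$-summable by means of a sequence with pairwise disjoint supports.

\section{$k^\infty$-summable sets}

The aim of this section is a sufficient condition for $k^\infty$-summability (Theorem~\ref{criterion}). We refer to \cite{HS} for the semigroup $(\beta\N,+)$. Since it is not commutative and no other operation occurs, \emph{we write $pq$ for $p+q$}, and $p^j$ for the $j$-fold sum. We keep the notation $x+q$ for $x\in\N$. Thus $A\in x+q$ if and only if $A-x\in q$, and $A\in pq$ if and only if $\{x\mid A\in x+q\}\in p$. The map $p\mapsto pq$ is continuous. A statement holds for \emph{$p$-most} $x$ if it holds on a member of $p$.

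A set is an IP-set if and only if it belongs to an idempotent \cite[Theorem 5.12]{HS}. A $k^\infty$-summable set belongs to each of $p,p^2,\ldots,p^k$, where $p$ is any nonprincipal ultrafilter containing the set of terms of the sequence.

Fix a minimal left ideal $M$ of $\beta\N$ and an idempotent $e\in M$. Then $M$ is closed, $qw=q$ for every $q\in M$ and every idempotent $w\in M$, and $G=eM$ is a group with identity $e$. Right multiplication by an element of $G$ is a homeomorphism of $M$. For $q\in M$, the element $\hat q=q(eq)^{-1}$ is an idempotent, because $e\hat q=e$.

For $q\in M$ and $B\subseteq M$, let $q\circ B$ be the set of limits of nets $q_\nu b_\nu$, where $q_\nu\to q$ in $\beta\N$ and $b_\nu\in B$. Equivalently, $r\in q\circ B$ if for all $C\in q$ and $D\in r$ there are $x\in C$ and $b\in B$ with $D\in x+b$. The second description gives $p(q\circ B)\subseteq(pq)\circ B$.

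We need the following classical facts; see \cite[Chapter IX]{Gl}, and also \cite{Au,EGS}. They apply because $M$ is also a minimal left ideal of $\beta\Z$.

\begin{theorem}[Ellis]\label{ellis}\leavevmode
\begin{enumerate}
\item The formula $\clt B=G\cap(e\circ B)$ defines the closure operator of a compact $T_1$ topology $\tau$ on $G$, coarser than the topology induced by $\beta\N$. Inversion and left and right translations are $\tau$-homeomorphisms.
\item For a $\tau$-closed subgroup $L$, let $L'$ be the intersection of the $\tau$-closures of the $\tau$-neighborhoods of $e$ in $L$. Then $L'$ is a $\tau$-closed normal subgroup of $L$, invariant under all topological automorphisms of $L$, and $L/L'$ is a compact Hausdorff topological group.
\item For any idempotent $w\in M$, the map $g\mapsto wg$ is an isomorphism of $G$ onto $wM$ and a homeomorphism for their $\tau$-topologies.
\end{enumerate}
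\end{theorem}

For subsets of $\beta\N$ and of its Cartesian powers, topological terms without the prefix $\tau$ refer to the usual topology. Put $G_0=G$ and $G_{\alpha+1}=G_\alpha'$, and take intersections at limit ordinals. All ordinals used as indices will be less than $\omega^2$. Each $G_\alpha$ is $\tau$-closed and normal in $G$. Let
\[
\theta_\alpha:G_\alpha\to K_\alpha=G_\alpha/G_{\alpha+1}
\]
be the quotient map, which is continuous for both topologies on $G_\alpha$. By item 3, the maps $M\to M$ given by right multiplication by elements of $G_\alpha$ do not depend on the choice of $e$. Neither, therefore, do the sets $qG_\alpha$.

\begin{lemma}\label{limits}\leavevmode
\begin{enumerate}
\item If $q\in M$, $B\subseteq G$ and $r\in q\circ B$, then $er\in eq\,\clt B$.
\item If $w\in M$ is an idempotent, $g_\nu\in G$ and $wg_\nu\to r$, then $g_\nu\to er$ in $\tau$. In particular, if $r\in\overline{wG_\alpha}$, then $er\in G_\alpha$ and $\hat rG_\alpha=rG_\alpha$.
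\end{enumerate}
\end{lemma}

\begin{proof}
For $g=(eq)^{-1}$ we have $gq=e$, so $ger=gr\in G\cap(e\circ B)$. This proves item 1. If a subnet of $(g_\nu)$ stays in a $\tau$-closed set $B$, then $r\in w\circ B$, and item 1 gives $er\in B$. This proves item 2.
\end{proof}

Call an idempotent $w\in M$ \emph{$\alpha$-minimal} if $\overline{wG_\alpha}$ is minimal among the nonempty closed sets invariant under right multiplication by $G_\alpha$. The next lemma provides such idempotents. Its hypothesis holds trivially when every $P_n$ equals $\N$.

\begin{lemma}\label{choose}
Fix $\alpha$ and sets $P_0,P_1,\ldots\subseteq\N$. Suppose that for each $n\geq0$ and each idempotent $v\in M$ there is an idempotent $v'\in\overline{vG_{\alpha+n}}$ with $v'G_{\alpha+n+1}\subseteq\overline{P_n}$. Then for each idempotent $w\in M$ there is an idempotent $w^*\in\overline{wG_\alpha}$ which, for all $n\geq0$, is $(\alpha+n)$-minimal and satisfies $w^*G_{\alpha+n+1}\subseteq\overline{P_n}$.
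\end{lemma}

\begin{proof}
Put $w_0=w$. Given $w_n$, choose a minimal nonempty closed $G_{\alpha+n}$-invariant set $Y_n\subseteq\overline{w_nG_{\alpha+n}}$. By Lemma~\ref{limits} it contains an idempotent $v$. Put $w_{n+1}=v'\in Y_n$. Then $Y_{n+1}\subseteq Y_n\cap\overline{P_n}$. Take $r\in\bigcap_nY_n$ and $w^*=\hat r$. By Lemma~\ref{limits} again, $w^*\in Y_n$ for every $n$, so $Y_n=\overline{w^*G_{\alpha+n}}$.
\end{proof}

The following argument is known as the Ellis trick; compare \cite[Chapter X]{Gl}.

\begin{lemma}\label{trick}
Let $e$ be $\alpha$-minimal and let $V$ be a nonempty relatively open subset of $G_\alpha$. Then $V\Phi=G_\alpha$ for some finite $\Phi\subseteq G_\alpha$, and $\clt V\supseteq\theta_\alpha^{-1}(O)$ for some nonempty open $O\subseteq K_\alpha$.
\end{lemma}

\begin{proof}
Write $V=W\cap G_\alpha$ with $W$ open in $M$. By minimality the sets $Wg$, $g\in G_\alpha$, cover $\overline{G_\alpha}$, and compactness gives $\Phi$. Finitely many translates of $\clt V$ thus cover $G_\alpha$, so its $\tau$-interior $I$ in $G_\alpha$ is nonempty. For $g\in I$ we have $G_{\alpha+1}\subseteq\clt(g^{-1}I)$ by the definition of $G_{\alpha+1}$. Hence $IG_{\alpha+1}\subseteq\clt V$, and we take $O=\theta_\alpha(I)$.
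\end{proof}

For the rest of the section, let $\cA$ be a countable Boolean algebra of subsets of $\N$ which contains the sets $2^l\N$ and is closed under $A\mapsto A-x$ for $x\in\N$. Write $q\sim r$ if $q\cap\cA=r\cap\cA$. Then $q\sim r$ implies $pq\sim pr$. Consequently
\[
H=\{g\in G\mid g\sim e\}
\]
is a subgroup of $G$, and its left cosets are the classes of $\sim$ in $G$. By normality, each $G_\alpha H$ is also a subgroup.

An exponent on a set will denote a Cartesian power, and operations on tuples are coordinatewise. Let $\bb A=(A_0,\ldots,A_j)\in\cA^{j+1}$. A \emph{witness} for $\bb g\in G^j$ is a point $q\in M$ such that
\[
A_0\in q\qquad\text{and}\qquad A_i\in qg_i\quad(1\leq i\leq j).
\]
Let $Z(\bb A)$ be the set of tuples with no witness. With the convention $g_0=e$, a witness exists if and only if some $x\in\N$ satisfies $A_i\in x+g_i$ for $0\leq i\leq j$. Indeed, if $q=qe$ is a witness then $q$-most $x$ will do, and conversely we may take $q=x+e$.

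The set $Z=Z(\bb A)$ has three properties.
\begin{itemize}
\item[(Z1)] If $\bb g_\nu\in Z$ and $\bb g_\nu\to\bb r$ in $M^j$, then $e\bb r\in Z$.
\item[(Z2)] $Z$ is $\tau$-closed in each coordinate when the other coordinates are fixed.
\item[(Z3)] $ZH^j=Z$.
\end{itemize}
For (Z1), a witness $q$ for $e\bb r$ satisfies $A_0\in qe$ and $A_i\in qr_i$. Hence some $x$ has $A_0\in x+e$ and $A_i\in x+r_i$, and the same $x$ eventually works for $\bb g_\nu$. For (Z2), suppose that $x$ works for $\bb g$ and that $g_i\in e\circ B$. Since $eg_l=g_l$, for $e$-most $y$ we have $A_l-x\in y+g_l$ for all $l\neq i$. For one such $y$ and some $b\in B$ we also have $A_i-x\in y+b$. Then $x+y$ works for the tuple with $b$ in place of $g_i$. Property (Z3) follows from the definition of $H$.

Note that (Z1) implies that $Z$ is closed in $G^j$, and that (Z1) is preserved by right translations and finite unions. Call a subset of $G^j$ \emph{good} if every $Z(\bb A)$, $\bb A\in\cA^{j+1}$, either contains it or is nowhere dense in it.

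\begin{lemma}\label{key}
Let $e$ be $\alpha$-minimal and $(\alpha+1)$-minimal. Fix $\bb c\in G^j$, and for $\bb a\in K_\alpha^j$ put $\Omega_{\bb a}=\theta_\alpha^{-1}(\bb a)\bb c$.
\begin{enumerate}
\item If $Z\subseteq G^j$ satisfies \textup{(Z1)}, then $\{\bb a\mid\Omega_{\bb a}\subseteq Z\}$ is closed.
\item The set $\Omega_{\bb a}$ is good for all $\bb a$ outside a meager subset of $K_\alpha^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\theta_\alpha$ and $N=G_{\alpha+1}$, so that each $\Omega_{\bb a}$ is a coset of the normal subgroup $N^j$.

Suppose that $\Omega_{\bb a_\nu}\subseteq Z$ and $\bb a_\nu\to\bb a$. Choose $\bb g_\nu\in\theta^{-1}(\bb a_\nu)$ and pass to a subnet with $\bb g_\nu\to\bb r$. Lemma~\ref{limits} gives $\theta(e\bb r)=\bb a$. For $\bb f\in N^j$ we have $\bb g_\nu\bb f\bb c\in Z$, so $e\bb r\bb f\bb c\in Z$. This proves item 1.

For item 2, as $\cA$ is countable, it is enough to treat a single $Z=Z(\bb A)$. Call $\bb a$ exceptional if $Z\cap\Omega_{\bb a}$ is a proper subset of $\Omega_{\bb a}$ with nonempty relative interior. For $D\in\cA\cap e$ put $N_D=N\cap\overline D$ and
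\[
E_D=\{\bb a\mid\Omega_{\bb a}\not\subseteq Z,\text{ and }\bb gN_D^j\subseteq Z\text{ for some }\bb g\in\Omega_{\bb a}\}.
\]
We show that these countably many sets cover the exceptional points and are nowhere dense.

Let $\bb a$ be exceptional. Then $Z\supseteq(V_1\times\cdots\times V_j)\bb d$ for some $\bb d\in\Omega_{\bb a}$ and some nonempty relatively open $V_i\subseteq N$. By (Z2) we may replace the $V_i$, one at a time, by their $\tau$-closures. These have nonempty $\tau$-interior in $N$ by Lemma~\ref{trick}. So $\bb gW^j\subseteq Z$ for some $\bb g\in\Omega_{\bb a}$ and some $\tau$-neighborhood $W$ of $e$ in $N$. By (Z3), it remains to find $D$ with $N_D\subseteq WH$. If there is none, choose $f_D\in N_D\setminus WH$ for each $D\in\cA\cap e$, and direct these $D$ by reverse inclusion. A subnet of $(f_D)$ converges to some $r\sim e$. By Lemma~\ref{limits} it $\tau$-converges to $er\in H\cap N$. It is therefore eventually in $Wer\subseteq WH$, a contradiction.

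Now suppose that $\overline{E_D}$ contains a nonempty open set $O$. By Lemma~\ref{trick}, $N_D\Phi=N$ for a finite $\Phi\subseteq N$. The set $Z\Phi^j$ satisfies (Z1) and contains $\Omega_{\bb a}$ for every $\bb a\in E_D$. By item 1 it contains $U=\theta^{-1}(O)\bb c$. Thus one of the finitely many closed sets $Z\bb f$, $\bb f\in\Phi^j$, has interior in $U$. Since $UN^j=U$, so does $Z$. As $U$ is open in $G_\alpha^j\bb c$, there are nonempty relatively open $V_i\subseteq G_\alpha$ with
\[
(V_1\times\cdots\times V_j)\bb c\subseteq Z\cap U.
\]
By (Z2) and Lemma~\ref{trick}, there is a nonempty open $O'\subseteq K_\alpha^j$ with
\[
\theta^{-1}(O')\bb c\subseteq(\clt V_1\times\cdots\times\clt V_j)\bb c\subseteq Z.
\]
The $\tau$-continuity of $\theta$ gives $O'\subseteq\overline O\subseteq\overline{E_D}$. Hence $O'$ contains some $\bb a\in E_D$. But then $\Omega_{\bb a}\subseteq Z$, contrary to the definition of $E_D$.
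\end{proof}

Call $p\in G$ \emph{$(j,\alpha)$-mixing} if $Z(\bb A)$ is nowhere dense in $pG_\alpha\times\cdots\times p^jG_\alpha$ for every $\bb A\in\cA^{j+1}$ such that $\overline{A_i}$ meets $p^{i+1}G_\alpha$ for $0\leq i\leq j$. For such $\bb A$ the set $Z(\bb A)$ never contains the whole product: if $f_i\in\overline{A_i}\cap p^{i+1}G_\alpha$, then $f_0$ is a witness for $(f_0^{-1}f_1,\ldots,f_0^{-1}f_j)$. So $p$ is $(j,\alpha)$-mixing whenever this product is good. For $j=0$ the product is a single point, and every $p$ is $(0,\alpha)$-mixing.

\begin{theorem}\label{criterion}\leavevmode
\begin{enumerate}
\item Let $e$ be $(\alpha+n)$-minimal for all $n\geq0$. For all $g\in G$ and $j\geq0$, the coset $gG_\alpha H$ contains a $(j,\alpha+j)$-mixing element.
\item Let $p$ be $(k-1,\beta)$-mixing and let $C\in\cA$. If $\overline C$ meets each of $pG_\beta,\ldots,p^kG_\beta$, then $C$ is $k^\infty$-summable. If moreover $pG_\beta\subseteq\bigcap_l\overline{2^l\N}$, then $C$ is disjointly $k^\infty$-summable.
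\end{enumerate}
\end{theorem}

\begin{proof}
We prove item 1 by induction on $j$, the case $j=0$ being clear. Put $\beta=\alpha+j-1$ and $N=G_{\beta+1}$, and let $p\in gG_\alpha H$ be $(j-1,\beta)$-mixing. Apply Lemma~\ref{key} at level $\beta$ with $\bb c=(p,\ldots,p^j)$.

Consider any $\bb A\in\cA^j$ such that $\overline{A_i}$ meets $p^{i+1}G_\beta$ for $0\leq i<j$. The set $Z(\bb A)\times G$ satisfies (Z1) and is nowhere dense in $G_\beta^j\bb c$. Hence the set of $\bb a$ with $\Omega_{\bb a}\subseteq Z(\bb A)\times G$ is closed and has empty interior. By the Baire category theorem in $K_\beta^j$, there is a good coset
\[
\Omega_{\bb a}=g_1N\times\cdots\times g_jN,\qquad g_i\in p^iG_\beta,
\]
which is contained in none of these sets $Z(\bb A)\times G$.

In particular, for each $\bb A\in\cA^j$ with $A_i\in g_{i+1}$ for $0\leq i<j$, some tuple $\bb b_{\bb A}\in g_1N\times\cdots\times g_{j-1}N$ has a witness $q_{\bb A}$. Direct these $\bb A$ by reverse inclusion. Along a subnet, $q_{\bb A}\to q$ and $q_{\bb A}\bb b_{\bb A}\to\bb r$, where
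\[
q\sim g_1,\qquad r_i\sim g_{i+1},\qquad r_i\in q\circ(g_iN)\qquad(1\leq i<j).
\]
Put $\tilde p=eq$. Then $\tilde p\in g_1H\subseteq gG_\alpha H$. By Lemma~\ref{limits}, $g_{i+1}\sim er_i\in\tilde pg_iN$, so $g_{i+1}\in\tilde pg_iNH$. Induction on $i$ gives $g_i\in\tilde p^{\,i}NH$, that is, $g_iN=\tilde p^{\,i}N\eta_i$ for some $\eta_i\in H$. Right multiplication by $(\eta_1,\ldots,\eta_j)$ is a homeomorphism, and by (Z3) it preserves every $Z(\bb A)$ with $\bb A\in\cA^{j+1}$. Therefore $\tilde pN\times\cdots\times\tilde p^{\,j}N$ is good, and $\tilde p$ is $(j,\beta+1)$-mixing.

For item 2 we choose the terms one at a time, as in \cite{KMRR}. We maintain sets $B_1,\ldots,B_k\in\cA$ such that $\overline{B_i}$ meets $p^iG_\beta$. Initially they all equal $C$. Since $Z(B_1,\ldots,B_k)$ is nowhere dense in $\prod_{i=1}^{k-1}p^iG_\beta$, some tuple with $g_i\in\overline{B_i}\cap p^iG_\beta$ for $1\leq i<k$ has a witness $q$. For $q$-most $x$ we have $x\in B_1$ and $B_{i+1}-x\in g_i$ for $1\leq i<k$. As $q$ is nonprincipal, we can take as the next term such an $x$ exceeding the sum of the previous terms. We then simultaneously replace $B_i$ by $B_i\cap(B_{i+1}-x)\in g_i$ for $1\leq i<k$, and continue.

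By induction on $i\leq k$, a sum of $i$ distinct terms lies in the set $B_i$ from the stage at which its least term was chosen, and so it lies in $C$. Under the additional hypothesis we may intersect $B_1$ with any $2^l\N$ before each step, which makes the supports disjoint.
\end{proof}

\section{Sets defined by the Thue-Morse word and iterated digit sums}

For $n\geq0$ put
\[
\sigma(n)=s(\lfloor n/2\rfloor),\qquad\rho(n)=\sigma(n)+\sigma^2(n)+\sigma^3(n)+\cdots.
\]
We have $\sigma(0)=\sigma(1)=0$ and $1\leq\sigma(n)<n$ for $n\geq2$. So the $\sigma$-orbit of a positive integer reaches $1$ and then $0$, and the sum is finite. For instance, the orbit of $14$ is $14,3,1,0$, and $\rho(14)=4$.

\begin{theorem}\label{main}
Let $u$ be a nonempty factor of $\TM$ and let $h\geq0$.
\begin{enumerate}
\item If $u$ is a prefix of $\TM$, then $s^{-h}(\TM|_u)$ and $\rho^{-h}(\TM|_u)$ are IP-sets. Otherwise neither is an IP-set.
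\item If $h\geq1$, then every partition of $\rho^{-h}(\TM|_u)$ into $h$ cells has an infinite FS-big cell.
\item If $u$ is a prefix of $\overline\TM$, then $s^{-h}(\TM|_u)$ is infinite FS-big, and the least number of cells in a partition of it with no $2^\infty$-summable cell is $2^{h+1}$.
\end{enumerate}
\end{theorem}

We first attach a function to each level of the derived series. For integers $i,n\geq0$ let
\[
\phi_{\omega i+n}=\sigma^n\circ\rho^i.
\]
Thus $\phi_{\alpha+1}=\sigma\circ\phi_\alpha$, and $\phi_{\lambda+\omega}=\sum_{m\geq1}\phi_{\lambda+m}$ for $\lambda=\omega i$. For $\phi:\N\to\N\cup\{0\}$ and $q\in\beta\N$, let $\phi[q]\in\Z_2$ be the $2$-adic limit of $\phi$ along $q$. It depends continuously on $q$. Put
\[
S_\alpha=\{q\in\beta\N\mid\phi_\beta[q]=0\text{ for all }\beta<\alpha\}.
\]
Since $s$ and $\sigma$ agree on even numbers, for finite $n$ we have
\begin{equation}\label{agree}
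q\in S_n\quad\Longrightarrow\quad s^l(x)=\phi_l(x)\text{ for all $l\leq n$ and $q$-most $x$.}
\end{equation}

\begin{lemma}\label{additive}
If $q\in S_\alpha$ and $x\in\N$, then $\phi_\alpha(x+y)=\phi_\alpha(x)+\phi_\alpha(y)$ for $q$-most $y$. Consequently $\phi_\alpha[pq]=\phi_\alpha[p]+\phi_\alpha[q]$ for all $p\in\beta\N$, and $S_\alpha$ is a closed subsemigroup containing all idempotents.
\end{lemma}

\begin{proof}
We prove the first assertion by induction on $\alpha$. It is trivial for $\alpha=0$. The successor step follows from the identity $\sigma(a+b)=\sigma(a)+\sigma(b)$, valid when $a<2^l$ and $2^l$ divides $b$. Let $\alpha=\lambda+\omega$ with $\lambda=\omega i$, and choose $n$ with $\phi_{\lambda+n}(x)=0$. For $q$-most $y$ we have
\[
\phi_{\lambda+m}(x+y)=\phi_{\lambda+m}(x)+\phi_{\lambda+m}(y)
\]
for all $m\leq n$. In particular $\phi_{\lambda+n}(x+y)=\phi_{\lambda+n}(y)$, so the identity also holds for all $m>n$. Summing over $m\geq1$ completes the induction.

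The formula for $\phi_\alpha[pq]$ follows on taking limits. If an idempotent $w$ lies in $S_\alpha$, then $\phi_\alpha[w]=2\phi_\alpha[w]$, so $w\in S_{\alpha+1}$.
\end{proof}

\begin{lemma}\label{onto}
For each $\alpha$ we have $G_\alpha\subseteq S_\alpha$, and $g\mapsto\phi_\alpha[g]$ induces a continuous homomorphism of $K_\alpha$ onto $\Z_2$. Moreover, $\phi_\alpha(x)\to\infty$ along $e$.
\end{lemma}

\begin{proof}
Suppose that $G_\alpha\subseteq S_\alpha$, so that $g\mapsto\phi_\alpha[g]$ is a homomorphism on $G_\alpha$. If $g=\lim q_\nu b_\nu$ with $q_\nu\to e$ and $b_\nu\in G_\alpha$, then $\phi_\alpha[g]=\lim\phi_\alpha[b_\nu]$ by Lemma~\ref{additive}. So the homomorphism is $\tau$-continuous. As $\Z_2$ is Hausdorff, it vanishes on $G_{\alpha+1}$. By induction, $G_\alpha\subseteq S_\alpha$ for all $\alpha$.

If the homomorphism is onto, take $g\in G_\alpha$ with $\phi_\alpha[g]=1$. For $g$-most $x$ and then $g^{-1}$-most $y$, we have $\phi_\alpha(x+y)\geq\phi_\alpha(x)>0$. Hence $\phi_\alpha$ is positive on a member of $gg^{-1}=e$. Since $\phi_\alpha[e]=0$, it tends to infinity along $e$.

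We prove surjectivity by induction. The image is a compact subgroup of $\Z_2$, so it suffices to show that it contains $1$. For $\alpha=0$, use $1+e\in G$. In the other two cases we shall choose $g_x\in G$ for $e$-most $x$, and put
\[
q=e\text{-}\lim_xg_x,\qquad r=e\text{-}\lim_x(x+g_x).
\]
For every $B\in e$, both points lie in $e\circ\{g_x\mid x\in B\}$. Thus by Lemma~\ref{limits},
\begin{equation}\label{twolimits}
eq,\,er\in\clt\{g_x\mid x\in B\}\qquad\text{for all }B\in e.
\end{equation}

\emph{From $\alpha$ to $\alpha+1$.} For $e$-most $x$ we have $\phi_\alpha(x)\geq2$. Let $a_x$ be the largest power of $2$ not exceeding $\phi_\alpha(x)$, and choose $g_x\in G_\alpha$ with $\phi_\alpha[g_x]=a_x$. Adding $\phi_\alpha(x)$ to a number congruent to $a_x$ modulo $4a_x$ produces exactly one carry, and it does not involve the units digit. Hence
\[
\phi_{\alpha+1}[x+g_x]=\phi_{\alpha+1}(x)+\phi_{\alpha+1}[g_x]-1.
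\]
Since $a_x\to0$ in $\Z_2$ along $e$, both $q$ and $r$ lie in $S_{\alpha+1}$. Therefore
\[
\phi_{\alpha+1}[eq]=\phi_{\alpha+1}[q]=\phi_{\alpha+1}[r]+1=\phi_{\alpha+1}[er]+1.
\]
By \eqref{twolimits}, $eq$ and $er$ lie in $G_\alpha$ and have the same image $e\text{-}\lim_x\theta_\alpha(g_x)$ in $K_\alpha$. So $eq=erf$ for some $f\in G_{\alpha+1}$, and $\phi_{\alpha+1}[f]=1$.

\emph{The case $\alpha=\lambda+\omega$, where $\lambda=\omega i$.} For $e$-most $x$ there is a unique $n=n(x)$ with $\phi_{\lambda+n}(x)=1$. Each $\phi_{\lambda+m}$ tends to infinity along $e$, and therefore so does $n(x)$. Choose $g_x\in G_{\lambda+n}$ with $\phi_{\lambda+n}[g_x]=1$. After multiplying on the right by an element of $G_{\lambda+n+1}$, we may assume that $\phi_{\lambda+n+1}[g_x]=0$.

For $g_x$-most $y$, the number $b=\phi_{\lambda+n}(y)$ is congruent to $1$ modulo $4$, and $\sigma(b)$ is even. Hence $\sigma(b+1)=\sigma(b)+1$ and $\sigma^2(b+1)=\sigma^2(b)$. Together with Lemma~\ref{additive}, this shows that for $g_x$-most $y$ the difference
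\[
\phi_{\lambda+m}(x+y)-\phi_{\lambda+m}(x)-\phi_{\lambda+m}(y)
\]
equals $1$ for $m=n+1$ and $0$ for all other $m$. So $\phi_\alpha[x+g_x]=\phi_\alpha(x)+\phi_\alpha[g_x]+1$. Since $n(x)\to\infty$, we have $q,r\in S_\alpha$, and \eqref{twolimits} gives $eq,er\in G_\alpha$. Finally,
\[
\phi_\alpha[er]-\phi_\alpha[eq]=\phi_\alpha[r]-\phi_\alpha[q]=1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 1]
Let $(f,\alpha)$ be $(s^h,h)$ or $(\rho^h,\omega h)$, and choose $l$ with $2^l>|u|$. Let $w$ be any idempotent. By Lemma~\ref{additive} and \eqref{agree}, for $w$-most $x$ the number $m=f(x)=\phi_\alpha(x)$ is divisible by $2^l$ and has even digit sum. Then $t_{m+i}=t_i$ for $0\leq i<2^l$. So $f^{-1}(\TM|_u)$ can belong to $w$ only if $u$ is a prefix of $\TM$. Conversely, if $u$ is such a prefix, this set belongs to $e$, because $m>0$ for $e$-most $x$.
\end{proof}

For part 2 we work inside a smaller set, which will also be needed for Theorem~\ref{sparse}. Fix $k\geq2$ and a power of two $Q>k(k+1)$. For nonzero $a\in\Z_2$, let $d(a)$ be the least significant nonzero digit of $a$ in base $Q$. The function $d$ is locally constant on $\Z_2\setminus\{0\}$.

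Given $y\in\N$, let $n\geq0$ be least such that $Q$ does not divide $\sigma^n(y)$. Call $y$ \emph{admissible} if
\[
d(\sigma^m(y))\leq k\qquad\text{for }0\leq m\leq n.
\]
The number $0$ is not admissible. Put
\[
A(k,h,u)=\{x\in\N\mid\rho^l(x)\text{ is admissible for }0\leq l<h,\text{ and }\rho^h(x)\in\TM|_u\}.
\]

\begin{lemma}\label{count}
If $h\geq1$, then every partition of $A(k,h,u)$ into $h$ cells has a disjointly $k^\infty$-summable cell.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is not disjointly $k^\infty$-summable. For $0\leq i\leq h$, define $X_i$ like $A(k,h,u)$, but requiring admissibility only for $i\leq l<h$. We prove the following claim by downward induction on $i$. The case $i=0$ gives the lemma.

\smallskip
\emph{If $w\in M$ is an idempotent and $C_1,\ldots,C_\ell$ are small sets whose closures cover $wG_{\omega i}\cap\overline{X_i}$, then $\ell\geq h-i+1$.}
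\smallskip

For $i=h$ we must show that the intersection is nonempty. Take $m\in\TM|_u$ and $2^l>m+|u|$. Every $y\in\N$ with $y\equiv m\pmod{2^l}$ and $\sigma(y)\equiv\sigma(m)\pmod2$ lies in $\TM|_u$. By Lemma~\ref{onto}, some $q\in wG_{\omega h}$ has $\phi_{\omega h}[q]=m$. Multiplying on the right by an element of $G_{\omega h+1}$, we can also arrange that $\phi_{\omega h+1}[q]=\sigma(m)$. Then $X_h\in q$.

Now let $i<h$ and $\lambda=\omega i$. Since $\overline{X_i}$ and the sets $\overline{C_t}$ are clopen, the latter also cover $\overline{wG_\lambda}\cap\overline{X_i}$. So we may replace $w$ by any idempotent in $\overline{wG_\lambda}$. We choose one by applying Lemma~\ref{choose} to
\[
P_n=\{x\mid\phi_{\lambda+n}(x)\neq0\text{ and }d(\phi_{\lambda+n}(x))=1\}.
\]
To check its hypothesis, let $\beta=\lambda+n$ and let $v\in M$ be an idempotent. The surjection $K_\beta\to\Z_2$ is a continuous homomorphism of compact groups, hence open. So there is a net $g_\nu\in G_\beta$ such that $\theta_\beta(g_\nu)$ tends to the identity and each $\phi_\beta[g_\nu]$ is a power of $Q$. Let $r$ be a cluster point of $(vg_\nu)$. Then $P_n\in r$, and $er\in G_{\beta+1}$ by Lemma~\ref{limits}. By Lemma~\ref{additive}, $P_n\in x+f$ whenever $x\in P_n$ and $f\in G_{\beta+1}$. Thus $\hat rG_{\beta+1}=rG_{\beta+1}\subseteq\overline{P_n}$, and we take $v'=\hat r$.

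Use the resulting idempotent as the base idempotent. We may thus assume that $w=e$, that $e$ is $(\lambda+n)$-minimal, and that $G_{\lambda+n+1}\subseteq\overline{P_n}$, for all $n\geq0$. Choose $\cA$ to contain the sets $C_t$ and the preimages under all the $\phi_\alpha$ of all residue classes modulo powers of $2$. Then $H\subseteq S_\alpha$ for all $\alpha$.

Let $n\geq1$, and choose $g\in G_{\lambda+n}$ with $\phi_{\lambda+n}[g]=1$. Theorem~\ref{criterion} gives a $(k-1,\lambda+n+k)$-mixing element $p_n\in gG_{\lambda+n+1}H$. For $1\leq j\leq k$, write $p_n^j=g_{n,j}\eta_{n,j}$ with $g_{n,j}\in G_{\lambda+n}$ and $\eta_{n,j}\in H$. By Lemma~\ref{additive}, $\phi_{\lambda+n}[g_{n,j}]=j$. Put $L=G_{\lambda+\omega}$. The cosets $g_{n,j}L$ have two properties.
\begin{itemize}
\item[(a)] Every point of each of them contains the set $\{x\mid\rho^i(x)\text{ is admissible}\}$.
\item[(b)] No $\overline{C_t}$ meets all $k$ of them.
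\end{itemize}
For (a), such a point $q$ lies in $S_{\lambda+n}$ and in $\overline{P_m}$ for $m<n$, and $\phi_{\lambda+n}[q]=j$. So for $q$-most $x$, the numbers $\sigma^m(\rho^i(x))$ with $m<n$ are multiples of $Q$ on which $d=1$, while $\sigma^n(\rho^i(x))\equiv j\pmod Q$. For (b), if $\overline{C_t}$ meets $g_{n,j}L$, then it meets $g_{n,j}L\eta_{n,j}=p_n^jL\subseteq p_n^jG_{\lambda+n+k}$. Also $p_nG_{\lambda+n+k}\subseteq S_1=\bigcap_l\overline{2^l\N}$. If $\overline{C_t}$ met all $k$ cosets, then $C_t$ would not be small, by Theorem~\ref{criterion}.

Let $q_j$ be the limit of $g_{n,j}$ along a fixed nonprincipal ultrafilter on the indices $n$. Right multiplication is continuous and the sets involved are clopen, so the cosets $q_1L,\ldots,q_kL$ also satisfy (a) and (b). They lie in $\overline{G_\lambda}$. Since $g_{n,j}\in G_{\lambda+n}$, Lemma~\ref{limits} gives $eq_j\in L$, whence
\[
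q_jL=\hat q_jG_{\omega(i+1)}.
\]
By (a), the sets $\overline{C_t}$ cover $\hat q_jG_{\omega(i+1)}\cap\overline{X_{i+1}}$. By the induction hypothesis, at least $h-i\geq1$ of them meet $q_jL$, for each $j$. By (b), $\overline{C_1}$ misses some $q_jL$. Hence $\ell\geq h-i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
The set $\rho^{-h}(\TM|_u)$ contains $A(k,h,u)$ for every $k\geq2$. By Lemma~\ref{count}, for each $k$ some cell is $k^\infty$-summable. One cell serves for infinitely many $k$, and hence for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Put $B=s^{-h}(\TM|_u)$. If $\langle x_n\rangle$ shows that a set $A$ is $k^\infty$-summable, then any sequence $\langle y_n\rangle$ with disjoint supports and $s(y_n)=x_n$ shows the same for $s^{-1}(A)$. As $\TM|_u$ is infinite FS-big \cite[Theorem 3.1]{BHPZ}, so is $B$.

For the upper bound we iterate the partition of \cite[Lemma 3.3]{BHPZ}. Classify $x\in B$ by the parities of the $2$-adic valuations of $x,s(x),\ldots,s^h(x)$. Suppose that one of these $2^{h+1}$ cells belongs to both $p$ and $p^2$. Let $n\leq h+1$ be greatest with $p\in S_n$. By \eqref{agree} and Lemma~\ref{additive}, $s^n[p^2]=2s^n[p]$. If $n\leq h$, then $s^n[p]\neq0$, so the valuations of $s^n[p]$ and $s^n[p^2]$ have different parities, which is impossible. If $n=h+1$, then $s^{h+1}[p^2]$ is even, whereas $s^{h+1}$ is odd on $B$. So no cell is $2^\infty$-summable.

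For the lower bound, let $C_1,\ldots,C_\ell$ be a partition of $B$ with no $2^\infty$-summable cell, and let $\cA$ contain the cells. We show by downward induction on $n\leq h+1$ that, for each idempotent $w\in M$, at least $2^{h+1-n}$ of the sets $\overline{C_t}$ meet $wG_n$.

For $n=h+1$, take $q\in wG_{h+1}$ with $\phi_{h+1}[q]=1$. For $q$-most $x$, the number $s^h(x)$ has odd digit sum and is divisible by a power of $2$ exceeding $|u|$. So $B\in q$, as required.

Let $n\leq h$. By Lemma~\ref{choose} we may assume that $w=e$ is $n$-minimal and $(n+1)$-minimal. By Lemma~\ref{key} with $j=1$, there is a net of $(1,n+1)$-mixing elements $g_\nu\in G_n$ such that $\theta_n(g_\nu)$ tends to the identity. Pass to a subnet with $g_\nu\to q_1$ and $g_\nu^2\to q_2$. By Lemma~\ref{limits}, $eq_j\in G_{n+1}$, so $q_jG_{n+1}=\hat q_jG_{n+1}$ for $j=1,2$. Each of these two subsets of $\overline{G_n}$ meets at least $2^{h-n}$ of the $\overline{C_t}$. If some $\overline{C_t}$ met both, it would meet $g_\nu G_{n+1}$ and $g_\nu^2G_{n+1}$ for some $\nu$, and $C_t$ would be $2^\infty$-summable by Theorem~\ref{criterion}. So at least $2^{h+1-n}$ of the open sets $\overline{C_t}$ meet $\overline{G_n}$, and hence $G_n$.
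\end{proof}

We now remove the bound on the number of cells. To keep the sets for different $h$ apart, we borrow the ternary coding which \cite[Section 3]{BHPZ} credits to a referee. For $h\geq1$ and $x\in\N$ let
\[
\iota_h(x)=\sum_{l\in\operatorname{supp}(x)}3^{2^h(2l+1)}.
\]

\begin{theorem}\label{sparse}\leavevmode
\begin{enumerate}
\item The set $D_\infty=\bigcup_{h\geq1}\iota_h\big(\rho^{-h}(\TM|_{11})\big)$ is not an IP-set, but every finite partition of it has an infinite FS-big cell.
\item For each $k\geq2$, the set $D_k=\bigcup_{h\geq1}\iota_h\big(A(k,h,11)\big)$ belongs to $\cR^\infty(k)$ and is not $(k+1)^\infty$-summable.
\end{enumerate}
\end{theorem}

\begin{proof}
Each $\iota_h$ is injective, and is additive on numbers with disjoint supports. Pulling a partition of $D_k$ into $h$ cells back by $\iota_h$ and applying Lemma~\ref{count}, we see that $D_k\in\cR^\infty(k)$. Since $D_k\subseteq D_\infty$ for all $k$, every finite partition of $D_\infty$ has a cell which is $k^\infty$-summable for all $k$.

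Suppose that $y$, $y'$ and $y+y'$ lie in $\bigcup_h\iota_h(\N)$. Their ternary digits are all $0$ or $1$, so the addition has no carries. It follows that $y=\iota_h(x)$ and $y'=\iota_h(x')$ for the same $h$, where $x$ and $x'$ have disjoint supports. Thus if $D_\infty$ were an IP-set, then some $\rho^{-h}(\TM|_{11})$ would be one, contrary to Theorem~\ref{main}. In the same way, if $D_k$ were $(k+1)^\infty$-summable, then so would be some $A=A(k,h,11)$.

Suppose then that $A$ belongs to $p,p^2,\ldots,p^{k+1}$. Every occurrence of $11$ in $\TM$ is odd, since $t_{2m}\neq t_{2m+1}$. Hence $\phi_{\omega h}$ is odd on $A$, and there is a least $\alpha\leq\omega h$ with $a=\phi_\alpha[p]\neq0$. By Lemma~\ref{additive}, $p^j\in S_\alpha$ and $\phi_\alpha[p^j]=ja$ for all $j\geq1$. As $2a$ is even, $\alpha\neq\omega h$.

So $\alpha=\omega i+n$ with $i<h$. Let $1\leq j\leq k+1$. For $p^j$-most $x$, the number $\rho^i(x)$ is admissible and $Q$ divides $\sigma^m(\rho^i(x))$ for all $m<n$. Admissibility then gives $d(\phi_\alpha(x))\leq k$. Therefore $d(ja)\leq k$. But $d(a)\leq k$ and $Q>k(k+1)$ imply that
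\[
d((k+1)a)=(k+1)d(a)>k,
\]
a contradiction.
\end{proof}

\begin{corollary}
There is an ultrafilter on $\N$, outside the closure of the set of idempotents, all of whose members are infinite FS-big.
\end{corollary}

\begin{proof}
By Theorem~\ref{sparse}, $D_\infty$ together with the complements of all sets which are not infinite FS-big has the finite intersection property. Any ultrafilter containing these sets will do, since its neighborhood $\overline{D_\infty}$ contains no idempotent.
\end{proof}

\noindent\textbf{Remark.} The index $k+1$ in Theorem~\ref{sparse} is best possible, as every member of $\cR^\infty(k)$ is $k^\infty$-summable. The theorem excludes only infinite sequences. We do not know whether a member of $\cR^\infty(k)$ can fail to be $(k+1)$-summable. Nor do we know whether $\rho$ can be replaced by $s$ in part 2 of Theorem~\ref{main}.

\end{document}
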